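# The sharp Sobolev threshold for the viscous nonlinear wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $\partial_t^2u+\sqrt{-\Delta}\,\partial_tu-\Delta u+u^k=0$ on $\mathbb R^d$ and $\mathbb T^d$. For every $d\ge1$, every integer $k\ge2$ and every $s\in\mathbb R$, we prove either local well-posedness in $H^s\times H^{s-1}$ or norm inflation at every initial datum. The threshold is the one predicted by de Roubin and Okamoto. At the threshold, the equation is well-posed unless $(d,k)=(2,3)$ or $(3,2)$. If $k$ is even or $d=1$, every ill-posed case has infinite loss of regularity, even when $s>0$.

## 1. Introduction

Let $\mathbb M=\mathbb R$ or $\mathbb T=\mathbb R/\mathbb Z$, and let $D=\sqrt{-\Delta}$. We study real solutions of
$$
\partial_t^2u+D\partial_tu-\Delta u+u^k=0,\qquad t\ge0,\quad x\in\mathbb M^d. \tag{1.1}
$$
Write $\vec u=(u,\partial_tu)$ and $\mathcal H^s=H^s\times H^{s-1}$. Set
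$$
s_{\rm scal}=\frac d2-\frac2{k-1},\qquad s_{\rm vis}=\frac d2-\frac{d+1}k,\qquad d_*=\frac{k+1}{k-1},
$$
$$
s_*=\max(s_{\rm scal},s_{\rm vis}),\qquad s_\infty=\min\Big(s_{\rm vis},\ \frac12-\frac1{k-1}\Big).
$$
We have $s_{\rm scal}-s_{\rm vis}=(d-d_*)/k$. This vanishes exactly for $(d,k)=(2,3)$ and $(3,2)$.

We call data and solutions *smooth* if they belong to every $H^n$. Let $\varphi=1$ on $\mathbb T^d$. On $\mathbb R^d$, fix $\varphi\in C_c^\infty$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-1,1]^d$.

**Definition.** We say that (NI), (NI$_{\rm vel}$) or (NI$_\infty$) holds in $\mathcal H^s$ if, for every $\vec f\in\mathcal H^s$ and $\varepsilon>0$, there are $t\in(0,\varepsilon)$ and a smooth solution on $[0,t]$ with $\|\vec u(0)-\vec f\|_{\mathcal H^s}<\varepsilon$ and, respectively,
$$
\|u(t)\|_{H^s}>\varepsilon^{-1},\qquad \|\partial_tu(t)\|_{H^{s-1}}>\varepsilon^{-1},\qquad \Big|\int u(t)\varphi\,dx\Big|>\varepsilon^{-1}.
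$$

Each property makes the solution map discontinuous at every point. Property (NI$_\infty$) gives infinite loss of regularity: a single sequence of solutions inflates in every $H^\sigma$, $\sigma\in\mathbb R$. By density, it suffices to verify these properties for smooth $\vec f$.

### Previous results

The strongest previous results known to me are the following.

* Kuan and Čanić [KC] proved norm inflation at the zero datum on Euclidean space, for odd $k$ and $0<s<s_{\rm scal}$.
* Liu [L] proved local well-posedness on $\mathbb T^2$, for the nonlinearity $|u|^{k-1}u$, when $s\ge\max(s_{\rm scal},0)$. The endpoint $k=3$, $s=0$ is excluded.
* De Roubin and Okamoto [dRO, Theorem 1.1] proved (NI) for $s<\min(s_{\rm scal},0)$. For $2\le k\le5$, they proved infinite loss of regularity when $s<-1/k$, and failure of $C^k$ dependence when $s<s_{\rm vis}$.
* The same paper proves well-posedness for $s>s_{\rm vis}$ when $d=1$, and for $s_{\rm vis}<s\le0$ when $k=2$ and $d\le3$.

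The authors of [dRO] predicted that $s_*$ is the threshold. They explicitly left open the range $\max(s_{\rm scal},-1/k)\le s\le s_{\rm vis}$ in dimension one.

### New results

**Theorem 1 (classification).** *Let $d\ge1$, $k\ge2$ and $s\in\mathbb R$.*

**(a)** *Suppose that $s>s_*$, or that $s=s_*$ and $(d,k)\notin\{(2,3),(3,2)\}$. Then (1.1) is locally well-posed in $\mathcal H^s$. Each datum has a neighbourhood on which, for some $T>0$, the solution map is Lipschitz into $C([0,T];\mathcal H^s)$. Uniqueness holds in the space $Y_T$ of Section 3.*

**(b)** *In every other case there is norm inflation at every datum: (NI) holds if $(k,s)\ne(3,0)$, and (NI$_{\rm vel}$) holds if $(k,s)=(3,0)$.*

**Theorem 2 (infinite loss).** *If $k$ is even, (NI$_\infty$) holds in every case of Theorem 1(b). If $k$ is odd, (NI$_\infty$) holds for all $s<s_\infty$. When $d=1$, this is again the whole ill-posed range.*

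Theorem 2 strictly contains both norm inflation statements of [dRO]. For example, when $d=1$ and $k=3$, it raises the range from $s<-1/3$ to the optimal $s<-1/6$.

The exception in Theorem 1(b) cannot be removed, as the next theorem shows.

**Theorem 3.** *Let $(d,k)=(2,3)$. Every $\vec f\in\mathcal H^0$ has a neighbourhood $\mathcal U$ and a time $T>0$ such that all smooth solutions with data in $\mathcal U$ exist on $[0,T]$, and any two of them satisfy*
$$
\|u-\tilde u\|_{C([0,T];L^2)}+\|u^3-\tilde u^3\|_{L^1([0,T]\times\mathbb M^2)}\le C\|\vec u(0)-\vec{\tilde u}(0)\|_{\mathcal H^0}.
$$

Thus, at this endpoint, $u$ depends Lipschitz continuously on the data while $\partial_tu$ inflates.

Two finer questions are not settled here. One is whether $u$ itself inflates when $k=3$, $s=0$ and $d\ge3$. The other is the optimal range of (NI$_\infty$) for odd $k$ and $d>d_*$. That range is not always $s<s_*$. For odd $k$, the decrease of the energy rules out (NI$_\infty$) when $s\ge1$ and $H^s\subset L^{k+1}$. An example is $(d,k)=(3,7)$ with $9/8\le s<7/6$.

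### Methods and credit

High-to-low frequency transfer as a source of ill-posedness is used in [BT, COW, dRO]. In Section 4 we show that a lattice of small bumps can act as an arbitrarily large initial velocity. We control the solution pointwise by a Poisson extension, in the spirit of Weissler [W].

Section 5 uses the small-dispersion scaling of [CCT, KC]. For even $k$ we combine it with an approximate solution that blows up on a whole ball. Related constructions for wave equations appear in [KL, CMZ].

Section 6 proves a substitute for the $L^1$ estimate of Brezis and Strauss [BS]. The techniques of Section 3 are standard; see [MT] for an endpoint result for quadratic heat equations.

Notation introduced within Sections 3–6 is local to that section.

## 2. The linear equation

Let
$$
S(t)=\frac{\sin(\frac{\sqrt3}2tD)}{\frac{\sqrt3}2D},\qquad W(t)=e^{-tD/2}S(t),\qquad \mathcal IF(t)=\int_0^tW(t-t')F(t')\,dt'.
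$$
The free evolution of $\vec f=(f_0,f_1)$ is $z_{\vec f}=(\partial_tW+DW)f_0+Wf_1$. Equation (1.1) reads
$$
u=z_{\vec f}-\mathcal I(u^k).
$$
Smooth data have unique local smooth solutions. They continue as long as $\|u(t)\|_\infty$ stays bounded, by Gronwall's inequality and $\|u^k\|_{H^n}\lesssim\|u\|_\infty^{k-1}\|u\|_{H^n}$.

We regard functions on a torus as periodic functions on $\mathbb R^d$. Our operators then act by convolution with their Euclidean kernels.

For $\operatorname{Re}\zeta>0$, the kernel of $e^{-\zeta D}$ is
$$
P_\zeta(x)=c_d\,\zeta\,(\zeta^2+|x|^2)^{-(d+1)/2}.
$$
On each sector $|\arg\zeta|\le\omega<\pi/2$ we have $|\zeta^2+|x|^2|\sim|\zeta|^2+|x|^2$, and so $|P_\zeta|\lesssim P_{|\zeta|}$. Comparing symbols gives
$$
W(t,x)=\frac t2\int_{-1}^1P_{t(1+i\sqrt3\vartheta)/2}(x)\,d\vartheta=t^{1-d}K(x/t),
$$
where $K$ is real and even, $\int K=1$, $|K|\lesssim\langle x\rangle^{-d-1}$ and $|\nabla K|\lesssim\langle x\rangle^{-d-2}$. Hence
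$$
|W(t,x)|\lesssim tP_t(x),\qquad |\nabla_{t,x}W(t,x)|\lesssim P_t(x). \tag{2.1}
$$

## 3. Proof of Theorem 1(a)

Put $s(\rho)=\frac d2-\frac{d+1}\rho$ and $q=\max\{k,\frac{(d+1)(k-1)}2\}$, so that $s(q)=s_*$. Define
$$
\frac1r=\min\Big\{\frac12,1-\frac{k-1}q\Big\},\quad \frac1p=\frac1r+\frac{k-1}q,\quad \sigma=s-s(r),\quad \delta=2-\frac{(d+1)(k-1)}q.
$$
Then $1\le p\le2\le r\le q<\infty$ and $\sigma,\delta\ge0$.

If $d>d_*$, then $q>k$ and $r<q$, so $\sigma>0$. If $d<d_*$, then $\delta>0$. If $s>s_*$, then $\sigma>0$. Our hypotheses therefore give $\sigma+\delta>0$.

Let $\Delta_j$, $j\ge0$, be the inhomogeneous Littlewood–Paley projections in $x$. For $T\le1$, with Lebesgue norms over $(0,T)\times\mathbb M^d$, set
$$
\|u\|_{\rho,\beta}^2=\sum_j2^{2j\beta}\|\Delta_ju\|_{L^\rho}^2,\qquad \|u\|_{Y_T}=\|u\|_{q,s-s(q)}+\|u\|_{r,\sigma}.
$$
By the Littlewood–Paley inequality, $Y_T\subset L^q\cap L^r$. All constants below are independent of $T$.

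For $t\le1$, the symbols of $2^j\Delta_jW(t)$ and $\Delta_j\partial_tW(t)$ are $O(e^{-c2^jt})$. Bernstein's inequality gives
$$
\|z_{\vec f}\|_{\rho,s-s(\rho)}\lesssim\|\vec f\|_{\mathcal H^s},\qquad 2\le\rho<\infty. \tag{3.1}
$$
Bernstein's inequality from $L^p_x$ to $L^2_x$ to $L^\rho_x$, followed by Young's inequality in time, gives
$$
\|\Delta_j\mathcal IF\|_{L^\rho}\lesssim2^{j(s(\rho)-s(p)-2)}\|\Delta_jF\|_{L^p},
$$
$$
\|\Delta_j\mathcal IF\|_{C_tL^2_x}+2^{-j}\|\Delta_j\partial_t\mathcal IF\|_{C_tL^2_x}\lesssim2^{-j(s(p)+2)}\|\Delta_jF\|_{L^p}.
$$
Since $s-s(p)-2=\sigma-\delta$, we obtain
$$
\|\mathcal IF\|_{Y_T}+\|(\mathcal IF,\partial_t\mathcal IF)\|_{C([0,T];\mathcal H^s)}\lesssim\|F\|_{p,\sigma-\delta}. \tag{3.2}
$$

We also have
$$
\|u_1\cdots u_k\|_{p,\sigma-\delta}\lesssim\prod_i\|u_i\|_{Y_T}. \tag{3.3}
$$
If $\sigma=0$, then $\delta>0$ and this follows from Hölder's inequality. If $\sigma>0$, write the product as
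$$
\sum_{m\ge0}\Big(\prod_i\Delta_{\le m}u_i-\prod_i\Delta_{\le m-1}u_i\Big).
$$
The $m$-th term has frequencies $O(2^m)$, and its $L^p$ norm is at most $C\sum_i\|\Delta_mu_i\|_{L^r}\prod_{l\ne i}\|u_l\|_{L^q}$. Only $m\ge j-C$ contributes to $\Delta_j$, so Young's inequality for sequences proves (3.3).

By (3.1) and dominated convergence, $\|z_{\vec f}\|_{Y_T}\to0$ as $T\to0$. Thus, for small $T$ and all $\vec g$ near $\vec f$, the map $u\mapsto z_{\vec g}-\mathcal I(u^k)$ is a contraction on a small ball of $Y_T$. Estimates (3.2) and (3.3) give continuity in time and Lipschitz dependence.

For any solution in $Y_T$, the norm $\|u\|_{Y_t}$ is continuous in $t$ and tends to zero with $t$. A continuity argument keeps it in the small ball, which proves uniqueness. ∎

## 4. Creating a large initial velocity

**Proposition 4.1.** *Property (NI$_\infty$) holds in each of the following cases:*

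* *(A) $s<s_\infty$;*
* *(B) $(d,k,s)=(3,2,-\frac12)$.*

We need two lemmas. The first removes the restriction $k\le5$ of [dRO].

**Lemma 4.2.** *There is a real solution $Z$ of the linear equation on $\mathbb R^d$, with Fourier support in a fixed annulus, such that*
$$
|Z|+|\partial_tZ|\lesssim e^{-ct}\langle x\rangle^{-d-2},\qquad \int_0^\infty\!\!\int Z^k\,dx\,dt=1.
$$

*Proof.* Choose $\hat\phi\in C_c^\infty(\mathbb R^d\setminus\{0\})$ even, nonnegative, and positive at $e_1$ and $(k-1)e_1$. Then $\int\phi^k>0$. The free evolution $Z_0$ of $(\phi,0)$ has the required support and decay.

Let $g(t)=\int_t^\infty\int Z_0^k$. Since $g'(0)\neq0$, we have $g(t_0)\ne0$ for some $t_0\ge0$. This number is positive if $k$ is even. Take $Z=g(t_0)^{-1/k}Z_0(t_0+\cdot)$. ∎

**Lemma 4.3.** *If $0<\lambda\le\theta$ and $|G(x)|\le A\lambda^{-d}\langle x/\lambda\rangle^{-d-2}$ on $\mathbb R^d$, then*
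$$
\Big|W(\theta-\lambda)G-\Big(\int G\Big)W(\theta,\cdot)\Big|\lesssim A\lambda P_\theta .
$$

*Proof.* If $\lambda\ge\theta/2$, use $|G|\lesssim AP_\lambda$, (2.1) and the semigroup property.

Otherwise put $\tau=\theta-\lambda\sim\theta$. By (2.1), $|W(\tau,x)-W(\theta,x)|\lesssim\lambda P_\theta(x)$. It remains to bound
$$
\int|G(y)|\,|W(\tau,x-y)-W(\tau,x)|\,dy.
$$
For $|y|\le\theta$, the difference is $O(|y|P_\theta(x))$, and $\int|y||G|\lesssim A\lambda$. For $|y|>\theta$, we have $|G(y)|\lesssim A(\lambda/\theta)^2P_\theta(y)$. This region contributes $O(A\lambda^2\theta^{-1}P_\theta(x))$. ∎

### Proof of Proposition 4.1

Fix a smooth $\vec f$ and $\varepsilon>0$.

**Step 1. The target solution.** Let $\chi=\mathbf 1_{[0,1)^d}$ on $\mathbb R^d$, and $\chi\equiv1$ in the periodic case. For large $M$, put $T=M^{-k/(k+1)}$. As $M\to\infty$,
$$
MT\to\infty,\qquad T^2(MT)^k=T\to0.
$$
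By (2.1), a contraction in a ball of radius $CMT$ of $L^\infty([0,T]\times\mathbb M^d)$ solves
$$
\bar u=z_{\vec f}-MW(t)\chi-\mathcal I(\bar u^k),
$$
and $\bar u(T)=-MW(T)\chi+O(1)$. Since $\int K=1$, we have $T^{-1}\int\varphi\,W(T)\chi\to1$. Fix $M$ so large that
$$
T<\min(\varepsilon,\tfrac12),\qquad \Big|\int\bar u(T)\varphi\Big|>2\varepsilon^{-1}.
$$
It suffices to construct smooth solutions, with data within $\varepsilon$ of $\vec f$, whose values at time $T$ converge uniformly to $\bar u(T)$.

**Step 2. The data.** Let $r=1/n$, where the integer $n$ tends to infinity. We define a width $h$ and a function $m(t)$, writing $\theta=t+h$.

In case (A), choose $0<\gamma<\min(d,d_*)$ with $s<\frac\gamma2-\frac{\gamma+1}k$. This is possible because the right side equals $s_\infty$ at $\gamma=\min(d,d_*)$. Set
$$
(h/r)^d=h^\gamma,\qquad \mu=M,\qquad m(t)=M.
$$
In case (B), fix a small $\mu\in(0,M)$, put $c_0=\int K^2$, and set
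$$
c_0r^3\log\frac1h=\frac1\mu-\frac1M,\qquad m(t)=\Big(\frac1M+c_0r^3\log\frac1\theta\Big)^{-1}.
$$
In this case $m'=c_0r^3m^2/\theta$.

In both cases $m(0)=\mu$, $0<m\le M$ on $[0,T]$, and $m(t)\to M$ for each fixed $t>0$. Define $a>0$ by $a^kh^{d+1}=\mu r^d$. Then
$$
h/r\to0,\qquad a\to\infty,\qquad \kappa:=a^{k-1}h^2\to0. \tag{4.1}
$$
Indeed, $\kappa\sim h^{(k-1)(d_*-\gamma)/k}$ in case (A), and $\kappa=(\mu r^3)^{1/2}$ in case (B). Since $h\le\theta\le1$,
$$
\beta:=\int_0^T\theta\,(r^d\theta^{1-d})^{k-1}dt\le\big(r^{d(k-1)}+\mu^{1-k}\kappa^k\big)\log\frac1h .
$$
Thus $\beta\to0$ in case (A), and $\beta=O(1)$ in case (B).

Let $\Gamma=r\mathbb Z^d\cap\{\chi=1\}$, and put
$$
z_y(t,x)=aZ\Big(\frac th,\frac{x-y}h\Big),\qquad z=\sum_{y\in\Gamma}z_y .
$$
The functions $z(0)$ and $h\partial_tz(0)$ have frequencies of size $1/h$. They are $O(a)$ in $L^\infty$ and $O(a(h/r)^d)$ in $L^1(\mathbb M^d)$. Hence
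$$
\|\vec z(0)\|_{\mathcal H^s}\le Ch^{-s}a(h/r)^{d/2},
$$
with $C$ independent of $M$ and $\mu$. In case (A), this tends to zero. In case (B), it equals $C\sqrt\mu$, and we fix $\mu$ so that this is less than $\varepsilon$.

Let $u$ be the smooth solution with datum $\vec f+\vec z(0)$. From now on, constants may depend on $\vec f,M,\mu$, but not on $n$.

**Step 3. A weight.** Put
$$
p_y=r^dP_\theta(x-y),\qquad p=1+\sum_{y\in\Gamma}p_y,\qquad \|G\|_t=\sup_x\frac{|G(t,x)|}{p(t,x)}.
$$
Since $P_{t-t'}*p(t')=p(t)$, estimate (2.1) gives
$$
\|\mathcal IG\|_t\lesssim t\int_0^t\|G\|_{t'}\,dt'. \tag{4.2}
$$
Let $\sum'$ denote the sum over $\Gamma$ omitting one point of $r\mathbb Z^d$ nearest to $x$. Each remaining point satisfies $|x-y|\ge r/2$. Comparison with $\int P_\theta=1$ therefore gives
$$
{\sum}'p_y\lesssim1,\qquad \|p(t)\|_\infty\lesssim1+r^d\theta^{-d}. \tag{4.3}
$$
We have $\langle x/h\rangle^{-d-1}\lesssim\theta^dP_\theta(x)$, and powers of $\theta/h$ can be absorbed into $e^{-ct/h}$ by decreasing $c$. Lemma 4.2 thus gives
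$$
\|z(t)\|_\infty\lesssim ae^{-ct/h},\quad \|z\|_t\lesssim a^{1-k}h^{-1}e^{-ct/h},\quad {\sum}'|z_y|\lesssim a(h/r)^{d+1}e^{-ct/h}. \tag{4.4}
$$

**Step 4. An approximate solution.** Let $v_y=m(t)r^dW(\theta,x-y)$ and $v=\sum_yv_y$. Define
$$
F=\sum_yz_y^k\quad\text{in case (A)},\qquad F=\sum_y(z_y^2+v_y^2)\quad\text{in case (B)}.
$$
We claim that
$$
|\mathcal IF-v|\lesssim(h+r^dt)\,p. \tag{4.5}
$$
Apply Lemma 4.3, centred at $y$ and with $\lambda=t'+h$, to $z_y^k(t')$. We may take $A\lesssim r^dh^{-1}e^{-ct'/h}$. Also $\int_0^t\int_{\mathbb R^d}z_y^k=\mu r^d(1+O(e^{-ct/h}))$. Integration in $t'$ gives
$$
|\mathcal I(z_y^k)-\mu r^dW(\theta,\cdot-y)|\lesssim hp_y .
$$
In case (B), apply the lemma also to $v_y^2(t')$, with $A\lesssim r^6/\lambda$. Since
$$
\int_{\mathbb R^3}v_y^2(t')\,dx=c_0r^6m(t')^2/\lambda=r^3m'(t'),
$$
we get $|\mathcal I(v_y^2)-(m(t)-\mu)r^3W(\theta,\cdot-y)|\lesssim r^3tp_y$. Summing over $y$ proves (4.5).

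Set
$$
E=MW(t)\chi-\mathcal IF,\qquad U=\bar u+z+E=z_{\vec f}+z-\mathcal I(\bar u^k+F).
$$
For fixed $t>0$, the Riemann sums $v(t)$ converge to $MW(t)\chi$. The convergence is uniform in $x$ by the gradient bound in (2.1). Together with (4.3) and (4.5), this gives
$$
\|E\|_t\lesssim\theta,\qquad \|E(t)\|_\infty\to0\quad\text{for each }t\in(0,T]. \tag{4.6}
$$

**Step 5. The error.** We claim that $\mathcal R=U^k-\bar u^k-F$ satisfies
$$
\int_0^T\|\mathcal R\|_t\,dt\to0. \tag{4.7}
$$
Since $\bar u$ is bounded, expansion and Young's inequality give
$$
|\mathcal R|\lesssim\big(|z|+|z|^{k-1}\big)+|E|+|z|^{k-1}|E|+\Big|z^k-\sum_yz_y^k\Big|+\mathcal R_0 ,
$$
where $\mathcal R_0=|E|^k$ in case (A), and $\mathcal R_0=|E^2-\sum_yv_y^2|$ in case (B).

By (4.4), (4.6) and dominated convergence, the first four terms contribute to (4.7), respectively,
$$
O(a^{-1}),\qquad o(1),\qquad O(\kappa),\qquad O\big(a^kh(h/r)^{d+1}\big)=O(h/r).
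$$
All of these tend to zero by (4.1).

In case (A), (4.3) and (4.6) give
$$
\int_0^T\|\mathcal R_0\|_t\,dt\le\int_0^T\|E\|_t\|E(t)\|_\infty^{k-1}dt\lesssim\int_0^T\|E\|_t\,dt+\beta\to0.
$$

In case (B), we have $|E|+|v|\lesssim\theta p$ and $|E+v|\lesssim\theta+(h+r^3\theta)p$. Moreover,
$$
\Big|v^2-\sum_yv_y^2\Big|\le2\Big(\sum|v_y|\Big)\Big({\sum}'|v_y|\Big)\lesssim\theta^2p .
$$
Using (4.3), we obtain
$$
\|\mathcal R_0\|_t\lesssim\theta^2+r^3h\theta^{-2}+r^6\theta^{-1}.
$$
Since $r^3\log(1/h)$ is constant, it follows that $\limsup_n\int_0^\delta\|\mathcal R_0\|_t\,dt\lesssim\delta^3$ for each $\delta\in(0,T)$. On $[\delta,T]$, the norm $\|E(t)\|_\infty$ is bounded and tends to zero for each $t$, while $\sum_yv_y^2=O_\delta(r^3)$. Letting $n\to\infty$ and then $\delta\to0$ proves (4.7).

**Step 6. Stability.** We have $u-U=-\mathcal I(u^k-U^k+\mathcal R)$. Put
$$
Q(t)=\int_0^t\|u^k-U^k+\mathcal R\|_{t'}\,dt'.
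$$
By (4.2), $\|u-U\|_t\lesssim tQ(t)$. As long as $u$ exists and $Q\le1$,
$$
\|u(t)\|_\infty+\|U(t)\|_\infty\lesssim\omega(t):=1+ae^{-ct/h}+r^d\theta^{1-d}.
$$
Therefore $Q'\le Ct\omega^{k-1}Q+\|\mathcal R\|_t$, and
$$
\int_0^Tt\,\omega^{k-1}dt\lesssim1+\kappa+\beta\lesssim1.
$$
Gronwall's inequality, (4.7) and a continuity argument show that $u$ exists on $[0,T]$ for large $n$, and that $Q(T)\to0$.

Finally, $p(T)$ is bounded, and $z(T)$ and $E(T)$ tend to zero uniformly. Hence $u(T)\to\bar u(T)$ uniformly. ∎

## 5. Below the scaling exponent

### 5.1. Rescaling

Fix a smooth datum $\vec f$, and let $\bar u$ be its local solution. Let $\alpha=2/(k-1)$, so that $k\alpha=\alpha+2$. For small $\nu,\ell>0$, put $\lambda=\nu\ell$ and write
$$
u(t,x)=\bar u(t,x)+\lambda^{-\alpha}V(t/\lambda,x/\ell).
$$
Let $B(t,y)=\lambda^\alpha\bar u(\lambda t,\ell y)$. On $X_\ell=\ell^{-1}\mathbb M^d$, equation (1.1) becomes
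$$
\mathcal N(V):=\partial_t^2V+\nu D\partial_tV-\nu^2\Delta V+(B+V)^k-B^k=0.
$$
We identify functions supported in $\{|y|\le2\}$ with their periodizations when $X_\ell$ is a torus.

The propagator is now $\nu^{-1}W(\nu t)$. Suppose that $V$ is the exact solution with the same data as an approximate solution $\tilde V$. By (2.1), $w=V-\tilde V$ satisfies
$$
\|w(t)\|_\infty\le C_0\int_0^t(t-t')H(t')\,dt',\qquad \|\partial_tw(t)\|_\infty\le C_0\int_0^tH(t')\,dt', \tag{5.1}
$$
where $C_0$ depends only on $d$, and
$$
H=\|\mathcal N(\tilde V)\|_\infty+k\big(\|B+\tilde V\|_\infty+\|w\|_\infty\big)^{k-1}\|w\|_\infty .
$$

We use two scaling facts. First, for $\sigma>-d/2$ and $n$ large,
$$
\|g(\cdot/\ell)\|_{H^\sigma(\mathbb M^d)}\lesssim\ell^{d/2-\sigma}\|g\|_{W^{n,1}(X_\ell)}. \tag{5.2}
$$
This holds because the Fourier transform of $g(\cdot/\ell)$ is $O(\ell^d\langle\ell\xi\rangle^{-n}\|g\|_{W^{n,1}})$.

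Second, let $g$ be smooth and supported in $\{|y|\le2\}$, and suppose that $\|g_\ell-g\|_{L^\infty(X_\ell)}\to0$ as $\ell\to0$. Then, for every $\sigma\in\mathbb R$,
$$
\liminf_{\ell\to0}\ \ell^{\sigma-d/2}\|g_\ell(\cdot/\ell)\|_{H^\sigma(\mathbb M^d)}\ge\|g\|_{\dot H^\sigma(\mathbb R^d)}. \tag{5.3}
$$
Indeed, if $\hat\vartheta\in C_c^\infty(\mathbb R^d\setminus\{0\})$, Cauchy–Schwarz gives
$$
\Big|\int_{\mathbb R^d}g_\ell\vartheta\Big|\le(1+o(1))\,\ell^{\sigma-d/2}\|g_\ell(\cdot/\ell)\|_{H^\sigma}\|\vartheta\|_{\dot H^{-\sigma}}.
$$
In the periodic case, the last norm arises as a limit of Riemann sums. Let $\ell\to0$ and take the supremum over $\vartheta$.

### 5.2. Even powers

**Proposition 5.1.** *If $k$ is even, $d>d_*$ and $s<s_{\rm scal}$, then (NI$_\infty$) holds.*

*Proof.* Since $\vec f$ is smooth, we may increase $s$. As $s_{\rm scal}-1+d/2=d-d_*>0$, we may assume that $s-1>-d/2$. Set $\ell=\nu^A$, where
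$$
A(s_{\rm scal}-s)>\alpha+1,\qquad A\alpha\ge1 .
$$
Then $B$ and each of its spatial derivatives are $O(\nu)$ for $0\le t\le1$.

**Step 1. A profile that blows up on a ball.** Let $e(x)=e^{-1/x}$ for $x>0$, and $e(x)=0$ otherwise. Put
$$
\psi(y)=\frac{e(4-|y|^2)}{e(4-|y|^2)+e(|y|^2-1)},\qquad \eta=1-\psi.
$$
All positive powers of $\psi$ and $\eta$ are smooth. Writing $\eta=(\eta^{1/N})^N$ with $N$ large shows that $|\partial^\gamma\eta|\lesssim_{\gamma,\epsilon}\eta^{1-\epsilon}$ for every $\epsilon\in(0,1)$.

For $0\le t<1$, set
$$
\tau=1-t,\qquad R=1-t\psi=\tau+t\eta,\qquad b=\alpha+2 .
$$
We have $R\ge\max(\tau,\eta)$. As functions of $\tau$, $R$ is nondecreasing and $R/\tau$ is nonincreasing. For $|\gamma|\ge1$ we have $|\partial_y^\gamma R|\lesssim\eta^{1-\epsilon}\le R\tau^{-\epsilon}$. The chain rule then gives, for all $\beta\in\mathbb R$, $\gamma$ and $\epsilon>0$,
$$
|\partial_y^\gamma R^\beta|\lesssim_{\beta,\gamma,\epsilon}R^\beta\tau^{-\epsilon}. \tag{5.4}
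$$
Define
$$
V_0=-c_*\psi^\alpha R^{-\alpha},\qquad c_*^{k-1}=\alpha(\alpha+1).
$$
Because $k$ is even, $\partial_t^2V_0+V_0^k=0$. On the unit ball, $V_0=-c_*\tau^{-\alpha}$. The linearization of this ODE is
$$
\mathcal L=\partial_t^2+kV_0^{k-1}=\partial_\tau^2-b(b-1)\frac{\psi^2}{R^2}=\Big(\partial_\tau+\frac{b\psi}R\Big)\Big(\partial_\tau-\frac{b\psi}R\Big).
$$

Let $\mathcal A^\beta$ be the class of families $f=f_\nu$, continuous in $\tau\in(0,1]$ with values in every $W^{n,1}(X_\ell)$, such that
$$
\|f(\tau)\|_{W^{n,1}}\le C_{n,\epsilon}\tau^{-\beta-\epsilon}\quad\text{for all }n\text{ and }\epsilon>0,
$$
uniformly in small $\nu$. Then
$$
\mathcal A^\beta\mathcal A^{\beta'}\subset\mathcal A^{\beta+\beta'},\qquad B\mathcal A^\beta\subset\nu\mathcal A^\beta,\qquad D\mathcal A^\beta\subset\mathcal A^\beta . \tag{5.5}
$$
Here we use $\|f\|_\infty\lesssim\|f\|_{W^{d,1}}$ and $\|Df\|_1\lesssim\|f\|_{W^{2,1}}$, both uniformly in $\ell$. The second bound follows from
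$$
Df(y)=c\int_{\mathbb R^d}\frac{2f(y)-f(y+x)-f(y-x)}{|x|^{d+1}}\,dx.
$$
Let $\mathcal B$ consist of those $v\in\mathcal A^\alpha$ that are $C^2$ in time and satisfy $\partial_tv\in\mathcal A^{\alpha+1}$. By (5.4), $V_0\in\mathcal B$.

**Step 2. For each $f\in\mathcal A^b$ there is $v\in\mathcal B$ with $\mathcal Lv=f$.** Write $R'=R(\tau',y)$, and define
$$
g(\tau)=\int_0^\tau\frac{\tau'^b}{R^b}f(\tau')\,d\tau'-\int_\tau^1\frac{R'^b-\tau'^b}{R^b}f(\tau')\,d\tau',\qquad v(\tau)=-\int_\tau^1\frac{R^b}{R'^b}\,g(\tau')\,d\tau' .
$$
Then $\partial_\tau(R^bg)=R^bf$ and $\partial_\tau v-b\psi v/R=g$. Hence $\mathcal Lv=f$.

By (5.4), the first kernel and its $y$-derivatives are $O(\tau^{-\epsilon}(\tau'/\tau)^b)$.

For $\tau'\ge\tau$, we have
$$
|\partial_y^\gamma(R'^b-\tau'^b)|\lesssim R'^{\,b-1}\eta^{1-\epsilon}\tau'^{-\epsilon}\le R'^{\,b-1}R\,\tau^{-2\epsilon}.
$$
For $\gamma=0$, this is the mean value theorem. Otherwise, use the chain rule, bounding one derivative of $R'$ by $\eta^{1-\epsilon}$ and the others by (5.4). Since $R'/R\le\tau'/\tau$, the second kernel and its derivatives are $O(\tau^{-3\epsilon}(\tau'/\tau)^{b-1})$.

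As $\epsilon$ is arbitrary, integrating these bounds gives $g\in\mathcal A^{b-1}=\mathcal A^{\alpha+1}$. The kernel $(R/R')^b$ and its derivatives are $O(\tau^{-\epsilon})$ for $\tau'\ge\tau$. Thus $v\in\mathcal A^\alpha$, and $\partial_\tau v=g+b\psi v/R\in\mathcal A^{\alpha+1}$.

**Step 3. Approximate solutions of every order.** For each $J\ge0$ there is
$$
V_J\in V_0+\nu\mathcal B\quad\text{with}\quad\mathcal N(V_J)\in\nu^{J+1}\mathcal A^b .
$$
For $J=0$, this follows from (5.5). Given $V_J$, choose $v\in\nu^{J+1}\mathcal B$ with $\mathcal Lv=-\mathcal N(V_J)$, and put $V_{J+1}=V_J+v$. Then
$$
\mathcal N(V_{J+1})=\nu D\partial_tv-\nu^2\Delta v+\big[(B+V_J+v)^k-(B+V_J)^k-kV_0^{k-1}v\big].
$$
Expand the bracket into monomials of degree $k$ in $V_0$, $B$, $V_J-V_0$ and $v$. Each monomial contains a factor $v$ and at least one further factor other than $V_0$. By (5.5) and $k\alpha=b$, all terms belong to $\nu^{J+2}\mathcal A^b$.

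**Step 4. The exact solution.** Fix $L>Ad/\alpha$ and put $\tau_*=\nu^L$. Set $C_1=C_0k(c_*+3)^{k-1}$, and fix $J\ge L(\alpha+1+C_1)$. Taking $\epsilon=1/(2L)$ in the definition of $\mathcal A^\alpha$ gives
$$
\|V_J-V_0\|_{L^1\cap L^\infty}\le C_J\nu^{1/2}\tau^{-\alpha}\qquad(\tau_*\le\tau\le1). \tag{5.6}
$$
Let $V$ be the exact solution with the data of $V_J$, and let $w=V-V_J$. For small $\nu$, as long as $\tau\ge\tau_*$ and $\|w\|_\infty\le1$, we have
$$
\|B+V_J\|_\infty+\|w\|_\infty\le(c_*+3)\tau^{-\alpha}.
$$
Using $t-t'\le1-t'$ in (5.1), we obtain
$$
\|w(t)\|_\infty\le C_J\nu^{J+1}\tau^{-\alpha-1}+C_1\int_0^t\frac{\|w(t')\|_\infty}{1-t'}\,dt'.
$$
Gronwall's inequality yields $\|w(t)\|_\infty\le C_J\nu^{J+1}\tau^{-\alpha-1-C_1}\le C_J\nu$. For small $\nu$, the solution therefore exists up to time $1-\tau_*$.

Return to the original variables. By (5.2),
$$
\|\vec u(0)-\vec f\|_{\mathcal H^s}\lesssim\nu^{-\alpha-1}\ell^{s_{\rm scal}-s}\to0.
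$$
Let $t_*=\lambda(1-\tau_*)\to0$. Since $V_0\le0$, estimate (5.6) gives
$$
-\int(u-\bar u)(t_*)\varphi\,dx\ge\lambda^{-\alpha}\Big[(c-C_J\nu^{1/2})\,\ell^d\tau_*^{-\alpha}-C_J\nu\Big].
$$
This tends to infinity because $\ell^d\tau_*^{-\alpha}=\nu^{Ad-L\alpha}$. ∎

### 5.3. Odd powers

This is the mechanism of [CCT, KC]. We adapt it to arbitrary data and to both geometries.

**Proposition 5.2.** *Let $k$ be odd and $0\le s<s_{\rm scal}$. Then (NI$_{\rm vel}$) holds. If $s>0$, then (NI) holds too.*

*Proof.* Let $Y''+Y^k=0$, with $Y(0)=1$ and $Y'(0)=0$. Then $Y$ is periodic with mean zero. Put
$$
\phi(y)=e(1-|y|^2),\qquad \omega=\phi^{(k-1)/2},\qquad V_0(t,y)=\phi(y)Y(t\omega(y)).
$$
Then $\partial_t^2V_0+V_0^k=0$.

The radial derivative of $\omega$ does not vanish on $0<|y|<1$. Apply the Riemann–Lebesgue lemma to the Fourier series of $Y$ and $Y^2$. As $t\to\infty$, this shows that $V_0(t)\rightharpoonup0$ in $L^2$, while $\|V_0(t)\|_2$ has a positive limit. By Rellich's theorem, $\|V_0(t)\|_{\dot H^s}$ is unbounded if $s>0$.

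Fix $\delta,t_0>0$. Define $\ell$ by $\nu^{-\alpha}\ell^{s_{\rm scal}-s}=\delta$, and let $\nu\to0$. Then $\mathcal N(V_0)\to0$ uniformly on $[0,t_0]$. By (5.1) and Gronwall's inequality, the exact solution with data $(\phi,0)$ exists on $[0,t_0]$, and $\vec V-\vec V_0\to0$ uniformly.

By (5.2), $\|\vec u(0)-\vec f\|_{\mathcal H^s}\le C\delta$. By (5.3),
$$
\liminf\|(u-\bar u)(\lambda t_0)\|_{H^s}\ge\delta\|V_0(t_0)\|_{\dot H^s},
$$
$$
\liminf\ \nu\|\partial_t(u-\bar u)(\lambda t_0)\|_{H^{s-1}}\ge\delta\|\partial_tV_0(t_0)\|_{\dot H^{s-1}}.
$$
Choose $\delta$ small. Any $t_0$ with $\partial_tV_0(t_0)\not\equiv0$ gives (NI$_{\rm vel}$). If $s>0$, choosing $t_0$ so that the first lower bound is large gives (NI). ∎

## 6. The cubic endpoint in two dimensions

Throughout this section, $(d,k,s)=(2,3,0)$.

### 6.1. Inflation of the velocity

**Proposition 6.1.** *Property (NI$_{\rm vel}$) holds.*

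*Proof.* Let $\bar u$ be the solution with smooth datum $\vec f$. Choose $\phi\in C_c^\infty(\{|x|<1\})$ with $\int\phi^3=1$. Fix a small $\delta>0$, let $h\to0$, and put
$$
w_0=\delta h^{-1}\phi(x/h).
$$
Then $\|w_0\|_2=C\delta$. Let $\bar u+w$ be the solution with datum $\vec f+(w_0,0)$. We have
$$
w=z-\mathcal IG,\qquad z=z_{(w_0,0)},\qquad G=(\bar u+w)^3-\bar u^3 .
$$
Since $\partial_tz=W(t)\Delta w_0$, estimate (2.1) gives $\|z-w_0\|_p\lesssim\delta^3h^{2/p-1}$ for $t\le\delta h$ and $p\in\{1,\infty\}$.

For small $h$, as long as $\|w\|_\infty\le2\|w_0\|_\infty$, we have $|G|\lesssim(\delta/h)^2|w|$. Hence $\|\mathcal IG\|_p\lesssim\delta^4\sup_t\|w\|_p$. A continuity argument gives existence on $[0,\delta h]$, with $\|w-w_0\|_p\lesssim\delta^3h^{2/p-1}$. Consequently,
$$
\|G(t)-w_0^3\|_1\le C\delta^5h^{-1}+C_{\bar u}.
$$
We have $\widehat{w_0^3}(\xi)=\delta^3h^{-1}(1+O(h|\xi|))$, and the symbol of $\partial_tW(t)$ is $1+O(t|\xi|)$. Therefore
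$$
\widehat{\partial_t\mathcal IG}(\delta h,\xi)=\delta^4(1+O(\delta))+O_{\bar u}(h)\qquad\text{for }|\xi|\le\delta/h .
$$
It follows that
$$
\|\partial_t\mathcal IG(\delta h)\|_{H^{-1}}\gtrsim\delta^4\sqrt{\log(\delta/h)}\to\infty.
$$
Meanwhile, $\partial_t\bar u$ and $\partial_tz$ remain bounded in $H^{-1}$. ∎

### 6.2. An $L^1$ estimate

In two dimensions, $S(t)$ has a nonnegative kernel of mass $t$, supported in $\{|x|\le t\}$.

**Lemma 6.2.** *There is $\eta>0$ with the following property. If $V$ is a bounded Borel function on $(0,T)\times\mathbb M^2$ and $0\le V\le\eta t^{-2}$, then*
$$
\|F\|_{L^1_{t,x}}\le4\|F+V\mathcal IF\|_{L^1_{t,x}}\qquad\text{for all real }F\in L^1_{t,x}.
$$

*Proof.* Since $V$ is bounded, the Volterra equation
$$
\psi(t)+\int_t^TW(t'-t)(V\psi)(t')\,dt'=\operatorname{sgn}F(t)
$$
has a bounded solution. By duality, $\|F\|_{L^1}=\iint\psi\,(F+V\mathcal IF)$. It suffices to prove that $A:=\sup|\psi|\le4$.

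Define
$$
\Psi(t)=-\int_t^TP_{(t'-t)/2}*S(t')(V\psi)(t')\,dt'.
$$
For $t'>t$ and $|y|\le t$, the kernels satisfy
$$
\|W(t'-t,\cdot+y)-P_{(t'-t)/2}*S(t')\|_{L^1(\mathbb R^2)}\lesssim t. \tag{6.1}
$$
If $t'\le2t$, both kernels have norm at most $2t$. Otherwise, put $\tau=t'-t$. Removing the translation costs $O(t)$ by (2.1). The remaining difference is, up to sign,
$$
\int_\tau^{t'}\operatorname{Re}P_{(\tau+i\sqrt3\sigma)/2}\,d\sigma.
$$
The integrand is bounded in $L^1$ because $\sigma\le2\tau$. This proves (6.1).

Integrating (6.1) against the bound $|V\psi|\le\eta At'^{-2}$ gives
$$
|\psi(t,x')-\Psi(t,x)|\le b:=1+C\eta A\qquad\text{whenever }|x-x'|\le t. \tag{6.2}
$$
By the sign and support of the kernel of $S(t)$, we can therefore write
$$
S(t)(V\psi)=a\,(\Psi+\rho),\qquad a=S(t)V\ge0,\qquad |\rho|\le b .
$$
Choose $\Lambda>\sup a$. By Fubini's theorem and the semigroup property, the definition of $\Psi$ implies
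$$
\Psi(t)=\int_t^Te^{-\Lambda(t'-t)}P_{(t'-t)/2}*\big[(\Lambda-a)\Psi-a\rho\big](t')\,dt'.
$$
Thus $\sup|\Psi|\le(1-e^{-\Lambda T})\max(\sup|\Psi|,b)$, which forces $\sup|\Psi|\le b$. By (6.2), $A\le2+2C\eta A$. Take $\eta=1/(4C)$. ∎

### 6.3. Proof of Theorem 3

For $T\le1$, let
$$
\|u\|_{X_T}=\|u\|_{L^3((0,T)\times\mathbb M^2)}+\sup_{0<t\le T}t\|u(t)\|_\infty .
$$
By (3.1) and Bernstein's inequality, $\|z_{\vec f}\|_{X_T}\lesssim\|\vec f\|_{\mathcal H^0}$. By density, this norm tends to zero as $T\to0$. For a small absolute constant $\epsilon$, choose $T$ and $\mathcal U$ so that $\|z_{\vec g}\|_{X_T}\le\epsilon$ for all $\vec g\in\mathcal U$.

From (2.1), for $t\le1$,
$$
\|W(t)\|_{L^1\to L^\infty}\lesssim t^{-1},\qquad \|W(t)\|_{L^1\to L^2}\lesssim1. \tag{6.3}
$$

Let $u=z-\mathcal I(u^3)$ be a smooth solution with datum in $\mathcal U$. Work on an initial subinterval of $[0,T]$ on which $t\|u(t)\|_\infty\le2\epsilon$. Apply Lemma 6.2 with $V=u^2$ and $F=u^3$. Since $F+V\mathcal IF=u^2z$, we get
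$$
\|u\|_{L^3}^3\le4\|u\|_{L^3}^2\|z\|_{L^3},
$$
and so $\|u\|_{L^3}\le4\epsilon$.

Split the Duhamel integral at $t/2$. Use (6.3) on the first part, and $\|W(t)\|_{L^\infty\to L^\infty}\lesssim t$ on the second. This gives
$$
t\|u(t)\|_\infty\le\epsilon+C\|u\|_{L^3}^3+C\epsilon^3\le\tfrac32\epsilon .
$$
By continuity, $u$ exists on $[0,T]$ and satisfies these bounds there.

For two such solutions, take $F=u^3-\tilde u^3$ and $V=u^2+u\tilde u+\tilde u^2$. Then $0\le V\le12\epsilon^2t^{-2}$ and $F+V\mathcal IF=V(z-\tilde z)$. Lemma 6.2 yields
$$
\|F\|_{L^1}\le4\|V\|_{L^{3/2}}\|z-\tilde z\|_{L^3}\lesssim\|\vec u(0)-\vec{\tilde u}(0)\|_{\mathcal H^0}.
$$
The estimate in $C([0,T];L^2)$ follows from $u-\tilde u=z-\tilde z-\mathcal IF$ and (6.3). ∎

## 7. Proof of Theorems 1(b) and 2

Recall that (NI$_\infty$) implies (NI).

**The case $d\le d_*$.** Here $s_\infty=s_{\rm vis}=s_*$, so Proposition 4.1(A) gives (NI$_\infty$) for every $s<s_*$. The endpoint for $(d,k)=(3,2)$ is Proposition 4.1(B). The endpoint for $(d,k)=(2,3)$ is Proposition 6.1.

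**The case $d>d_*$.** Here $s_*=s_{\rm scal}$. For even $k$, Proposition 5.1 gives (NI$_\infty$) for every $s<s_*$.

For odd $k$, Proposition 4.1(A) gives (NI$_\infty$) for $s<s_\infty=\frac12-\frac1{k-1}$, and Proposition 5.2 gives (NI) for $0<s<s_*$. These ranges cover all $s<s_*$, except $s=0$ when $k=3$. In that case, Proposition 5.2 gives (NI$_{\rm vel}$). ∎
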